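\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\APS}{\mathrm{APS}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\begin{center}
{\large\bf CLOSED EXTENSIONS AND INDEX FORMULAS\\[0.5em]
FOR MANIFOLDS WITH HORN EDGES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the Spin--Dirac, Gau{\ss}--Bonnet and Signature operators on manifolds which are bundles of metric horns near a singular stratum $Y$. The warping function $h$ may be any nondecreasing function with $h,h'\to0$, and no Witt or invertibility condition is imposed. We identify $\cD(D_{\max})/\cD(D_{\min})$ with the space of boundary values belonging to a Dirac type operator on $Y$, and we compute the index of every Fredholm extension whose domain embeds compactly into $L^2$. For the Gau{\ss}--Bonnet and Signature operators no further hypothesis is needed. For the Spin--Dirac operator we assume that the harmonic spinors of the fibres form a vector bundle, and we prove that this assumption cannot be dropped: for every $h$ there is a four-dimensional example in which the fibre operator is invertible at all points of $Y$ but one and no closed extension is Fredholm.
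\end{abstract}

\section{Introduction}

An elliptic operator $D$ on a singular manifold raises three questions. Which closed extensions lie between $D_{\min}$ and $D_{\max}$, which of them are Fredholm, and what is their index? Lesch and Peyerimhoff \cite{LP} studied these questions for the Spin--Dirac, Gau{\ss}--Bonnet and Signature operators (the \emph{geometric operators}) on manifolds with metric horns $dx^2+x^{2\alpha}g_N$, $\alpha>1$. Their singular set is finite. Here it will be a closed manifold of any dimension.

Let $M$ be the interior of a compact $m$-manifold $\overline M$ whose boundary is a fibre bundle $\phi:N\to Y$ with closed fibre $Z$ of dimension $f$. Fix a submersion metric $\phi^*g_Y+g_Z$ on $N$ and put $g_N^\eps=\phi^*g_Y+\eps^2g_Z$. We say that $(M,g)$ has a \emph{horn edge} if, on a collar $U=(0,1)\times N$,
\begin{equation}\label{metric}
 g=dx^2+\phi^*g_Y+h(x)^2g_Z,
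\end{equation}
where $h\in C^\infty(0,1]$ satisfies
\begin{equation}\label{horn}
 h>0,\qquad h'\ge0,\qquad \lim_{x\to0}h(x)=\lim_{x\to0}h'(x)=0.
\end{equation}
Examples are $x^\alpha$ for all real $\alpha>1$, $x/\log(e/x)$ and $e^{-1/x}$. For $h=x^\alpha$ such spaces are also called incomplete cusp edge spaces. Lower order perturbations of \eqref{metric} are covered by Proposition \ref{perturb}.

In Section 2 we bring the geometric operators into a common normal form. It singles out a vector bundle over the edge,
\[
K_0=\begin{cases}
\text{the bundle of fibrewise harmonic spinors}&\text{(Spin--Dirac)},\\
\Lambda^*T^*Y\otimes\mathbf H^{f/2}&\text{(Gau{\ss}--Bonnet, Signature)},
\end{cases}
\]
together with a Dirac type operator $A_0$ on $K_0$. Here $\mathbf H^q$ is the flat bundle with fibre $H^q(Z;\C)$, and $\mathbf H^{f/2}=0$ for odd $f$. In the first case we have to assume that the dimension of the space of harmonic spinors of the fibres is constant. In Section 3 we prove
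\begin{equation}\label{quot}
 \cD(D_{\max})/\cD(D_{\min})\ \cong\ P_{<0}H^{1/2}(Y,K_0)\oplus P_{\ge0}H^{-1/2}(Y,K_0),
\end{equation}
where $P_{<0},P_{\ge0}$ are spectral projections of $A_0$. Thus the closed extension is unique if and only if $K_0=0$. The first summand in \eqref{quot} defines a Fredholm extension $D_\APS$. Every other Fredholm extension with compactly embedded domain has the index of $D_\APS$ plus an explicit relative index on $Y$. Section 4 computes $\ind D_\APS$, and Sections 5 and 6 spell out the result:
\begin{align*}
 \ind D^+_\APS&=\int_M\hat A\wedge\ch(W)-\rho-\xi(A_0),\\
 \ind D_{\mathrm{GB},\APS}&=\int_Me+\frac{\chi(Y)}2\sum_{q=0}^f(-1)^q\sgn\Bigl(\frac f2-q\Bigr)b_q(Z)-\xi(A_0),\\
 \ind D_{\mathrm S,\APS}&=\int_ML-\rho-\xi(A_0).
\end{align*}
Here $W$ is a twisting bundle, $\xi=\frac12(\eta+\dim\ker)$, and $\rho$ is the integral over $Y$ of $\hat A(Y)$ times the Bismut--Cheeger eta form. If $Y$ is a point and $h=x^\alpha$, these are the formulas of \cite{LP} and \cite{Br}. If $Z$ is a point, they reduce to the theorem of Atiyah, Patodi and Singer \cite{APS}.

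One would like to remove the remaining hypothesis on the Spin--Dirac operator. Theorem \ref{counter} shows that this is impossible. For every $h$ as in \eqref{horn} there is a horn edge over a circle, with fibre a surface of genus three, such that only one fibre carries harmonic spinors and \emph{no} closed extension of the untwisted Spin--Dirac operator is Fredholm. On isolated horns, by contrast, all closed extensions are Fredholm.

Let us place these results among earlier ones. Metric horns go back to Cheeger \cite{Ch}. After \cite{LP} and Br\"uning's signature theorem \cite{Br}, Lapp \cite{La} treated isolated multiply warped horns, and Moroianu \cite{Mo} treated horn type metrics conformal to fibred boundary metrics, assuming invertible fibre operators. For horn edges with $h=x^\alpha$, $\alpha\ge3$, Gell-Redman and Swoboda \cite{GS} proved that the Hodge Laplacian is essentially self-adjoint under the Witt condition $H^{f/2}(Z)=0$. They expected an infinite dimensional space of extensions otherwise; \eqref{quot} confirms this for $d+d^t$ and describes the space. The closest work is that of Liu \cite{Liu}. He proves essential self-adjointness, the Fredholm property and an index formula for Dirac type operators with invertible fibre operators and $\alpha\ge2$, as well as the signature formula for Witt spaces with $\alpha\ge3$. He leaves the general case of a nontrivial fibre kernel open. What is new here is the case $K_0\ne0$ over a base of positive dimension, the full class \eqref{horn} of warping functions on edges, and the counterexample. We do not obtain the heat kernel expansions or the results on $D^2$ of \cite{GS,Liu}, and we do not consider singularities of greater depth.

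Several tools are borrowed. Splitting off the fibrewise kernel is familiar from the adiabatic limit \cite{Dai} and from fibred cusps \cite{Va}. The space in \eqref{quot} is that of B\"ar and Ballmann \cite{BB}. Index formulas were derived from the Atiyah--Patodi--Singer theorem by an adiabatic limit in \cite{LMP,AG}, and our cut and paste argument is the one used for relative index theorems, cf.\ \cite{Bu}.

\bigskip\noindent{\large\bf List of Notations}

\medskip\noindent
\begin{tabular}{lp{11.5cm}}
$\cD(D)$ & domain of $D$, with the graph norm\\
$D^t$, $D^*$ & formal adjoint, Hilbert space adjoint\\
$\|\cdot\|$, $(\cdot,\cdot)$ & $L^2$ norm and scalar product\\
$u'$ & derivative of a section $u$ with respect to $x$\\
$b_q(Z)$ & Betti numbers of the fibre
\end{tabular}

\section{A normal form on horn edges}

We take $Y$ to be connected. Several edges, each with its own warping function, are treated in the same way, and their contributions add up.

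Let $D:C_0^\infty(E^+)\to C_0^\infty(E^-)$ be a first order elliptic operator on $M$. We assume that there are a Hermitian bundle $G\to N$ and bundle isomorphisms over $U$ which identify $L^2(E^\pm|U)$ isometrically with $L^2((0,1),\cH)$, $\cH=L^2(N,G)$, such that
\begin{equation}\label{nf}
 D|U\cong\partial_x+A(h(x))+\frac{h'(x)}{h(x)}S,\qquad A(\eps)=\eps^{-1}A_V+A_H+\eps R.
\end{equation}
The coefficients do not depend on $x$ and have the following properties.
\begin{enumerate}
\item[(A1)] $A_V$ is a smooth family of symmetric elliptic first order operators on the fibres, $A_H$ is a symmetric first order operator on $N$, and $R$ is a symmetric endomorphism of $G$. The operator $A(\eps)$ is of Dirac type for $g_N^\eps$.
\item[(A2)] Locally over $Y$ and up to an endomorphism, $A_H=\sum_jc_j\nabla_{X_j}$. Here the $X_j$ are horizontal lifts of an orthonormal frame of $Y$, and the endomorphisms $c_j$ anticommute with $A_V$.
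\item[(A3)] $S$ is a symmetric endomorphism with eigenvalues in $\frac12\Z$. It commutes with $A_V^2$ and anticommutes with $A_H$.
\item[(CR)] The dimension of the kernel of $A_V$ on $\phi^{-1}(y)$ does not depend on $y$.
\end{enumerate}
These properties are shared by $-D^t$, with $A_V,A_H,R,S$ replaced by their negatives.

Since $[X_j,\cdot\,]$ preserves vertical vector fields, $[\nabla_{X_j},A_V]$ differentiates only along the fibres. By (A2) the same holds for $A_VA_H+A_HA_V$, and this operator has order at most one. Hence
\begin{equation}\label{anti}
 \|(A_VA_H+A_HA_V)v\|\le C(\|A_Vv\|+\|v\|).
\end{equation}
By (CR) the kernels of $A_V$ form a bundle $K\to Y$, and the orthogonal projection $\Pi$ onto $L^2(Y,K)$ is a smooth family of smoothing operators. It commutes with the $c_j$, so $[A_H,\Pi]$ is bounded. The operator
\[ A_Y:=\Pi A_H\Pi \]
is a symmetric Dirac type operator on $K$. By (A3), $S$ acts on $K$ and anticommutes with $A_Y$. Let $K_0=\ker(S|K)$ and let $K_1$ be its orthogonal complement in $K$. Then $A_Y=A_0\oplus A_1$, and the eigenvalues of $S$ on $K_1$ satisfy $|s|\ge\frac12$. We put
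\[ \cH_0=L^2(Y,K_0),\qquad\cH_1=L^2(Y,K_1),\qquad\cH_2=(1-\Pi)\cH. \]
There is $c>0$ with $\|A_Vv\|\ge c\|v\|$ on $\cH_2$. The operator $\Theta=\Pi A_H(1-\Pi)+(1-\Pi)A_H\Pi$ is bounded, and
\begin{equation}\label{diag}
 A^d(\eps):=A(\eps)-\Theta-\eps R=A_0\oplus A_1\oplus\bigl(\eps^{-1}A_V+(1-\Pi)A_H(1-\Pi)\bigr)
\end{equation}
is diagonal with respect to $\cH=\cH_0\oplus\cH_1\oplus\cH_2$.

The geometric operators fit into this framework as follows.

\begin{description}
\item[Spin--Dirac operator.] Let $M$ be spin and of even dimension. Let $W$ be a Hermitian bundle with connection which is pulled back from $N$ over $U$, and let $D=D^+$ be the twisted Dirac operator. Parallel transport along $\partial_x$ and multiplication by $h^{f/2}$ give \eqref{nf} with $S=0$, where $A(\eps)$ is the twisted Dirac operator of $(N,g_N^\eps)$; see \cite[Section 3]{BGM}. The decomposition of $A(\eps)$ with (A1) and (A2) is that of \cite[Section 4]{BC}. The operator $A_V$ is the twisted Dirac operator of the fibres, tensored with the spinors of $T_yY$. Condition (CR) is an assumption, and $K_0=K$.

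\item[Gau{\ss}--Bonnet operator.] Forms on $N$ have a bidegree $(p,q)$, with $p$ horizontal and $q$ vertical. Accordingly $d_N=d_V+d_H+d_R$, with bidegrees $(0,1)$, $(1,0)$, $(2,-1)$. Put $Q_\bullet=d_\bullet+d_\bullet^t$ and
\[ Q(\eps)=\eps^{-1}Q_V+Q_H+\eps Q_R,\qquad\nu=q-f/2. \]
Write a form on $U$ as $h^\nu u_1+dx\wedge h^\nu u_2$. This is an isometry onto pairs $(u_1,u_2)$, under which
\begin{equation}\label{ddt}
 (d+d^t)(u_1,u_2)=\Bigl(Q(h)u_1-u_2'+\frac{h'}h\nu u_2,\ \ u_1'+\frac{h'}h\nu u_1-Q(h)u_2\Bigr).
\end{equation}
For $D_{\rm GB}=d+d^t:\Omega_0^{\rm even}\to\Omega_0^{\rm odd}$ we put $u=u_1-u_2$ and add the two components of \eqref{ddt}. This gives \eqref{nf} with
\[ A(\eps)=Q(\eps),\qquad S=(-1)^{p+q}\nu. \]
Clifford multiplication by $X_j$ anticommutes with $Q_V$, which is (A2). Since $Q_V^2$ preserves $p$ and $q$, while $Q_H$ preserves $q$ and changes $p$ by one, (A3) holds. Condition (CR) follows from Hodge theory.

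\item[Signature operator.] Let $M$ be oriented and $m\equiv0\bmod4$. The chirality involution is $(u_1,u_2)\mapsto(Ju_2,Ju_1)$. Here $J$ is a self-adjoint involution which in each degree is a multiple of the Hodge star of $N$. It commutes with $Q(\eps)$ for all $\eps$ and anticommutes with $\nu$. Thus $\Omega^+$ consists of the pairs $(u,Ju)$, and the second component of \eqref{ddt} shows that $D_{\rm S}:\Omega^+_0\to\Omega^-_0$ has the form \eqref{nf} with
\[ A(\eps)=-JQ(\eps),\qquad S=\nu. \]
The axioms follow as before.
\end{description}

\section{The closed extensions of $D$}

For $0<\kappa\le1$, a \emph{$\kappa$-profile} is a smooth function $k$ on an open interval $I$ with $0<k\le\kappa$ and $0\le k'\le\kappa$. It defines the model operator
\[ T[k]=\partial_x+A^d(k(x))+\frac{k'}kS\quad\text{in }L^2(I,\cH), \]
which preserves the three summands $L^2(I,\cH_j)$. Up to the bounded operator $\Theta$ it is an elliptic differential operator, so its maximal domain lies in $H^1_{\rm loc}$.

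\begin{lemma}\label{est}
There are $\kappa_0,C_0>0$ such that for $\kappa\le\kappa_0$, every $\kappa$-profile $k$ and every compactly supported $v\in H^1(I\times N,G)$ the following holds.
\begin{enumerate}
\item[\rm(i)] $\|v'\|+\|k^{-1}A_Vv\|+\|A_Hv\|\le C_0(\|T[k]v\|+\|k^{-1}v\|)$.
\item[\rm(ii)] If $v$ takes values in $\cH_2$, then $\|k^{-1}v\|\le C_0\|T[k]v\|$.
\item[\rm(iii)] If $v$ takes values in $\cH_0\oplus\cH_1$, then $\|T[k]v\|^2=\|v'+\frac{k'}kSv\|^2+\|A_Yv\|^2$.
\end{enumerate}
The same holds for $-T[k]^t$, with $-S$ in place of $S$.
\end{lemma}

\begin{proof}
We may take $v$ smooth. Put $w=v'+k^{-1}A_Vv+A_Hv$. Integration by parts gives
\[
\|w\|^2=\|v'\|^2+\|k^{-1}A_Vv\|^2+\|A_Hv\|^2+\bigl(k^{-1}(A_VA_H+A_HA_V)v,v\bigr)+(k'k^{-2}A_Vv,v).
\]
By \eqref{anti} the last two terms are bounded by $C\kappa(\|k^{-1}A_Vv\|+\|k^{-1}v\|)\|k^{-1}v\|$. Moreover $T[k]v-w=k'k^{-1}Sv-\Theta v$ has norm at most $C\kappa\|k^{-1}v\|$. Therefore
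\[
\|v'\|^2+\tfrac12\|k^{-1}A_Vv\|^2+\|A_Hv\|^2\le2\|T[k]v\|^2+C_1\kappa\|k^{-1}v\|^2,
\]
with $C_1$ independent of $k$ and $\kappa$. This proves (i). On $\cH_2$ we have $\|k^{-1}A_Vv\|\ge c\|k^{-1}v\|$, so (ii) follows if $C_1\kappa_0\le c^2/4$. In (iii) the cross terms vanish, because $2\operatorname{Re}(v',A_Yv)$ is the integral of a derivative and $SA_Y+A_YS=0$.
\end{proof}

We now fix some constants. Choose $a>0$ with
\begin{equation}\label{gap}
 \spec A_Y\cap[-3a,3a]\subset\{0\},
\end{equation}
then $\kappa\le\kappa_0$ with $C_0\kappa\le\min(\frac12,\frac1{3a})$, and then $x_0<\frac12$ such that $h$ is a $\kappa$-profile on $(0,2x_0)$. Let $k_*$ be a $\kappa$-profile on $(0,\infty)$ which equals $h$ on $(0,x_0]$ and is constant on $[2x_0,\infty)$. Note that $k_*\le\min(x,1)$. We write
\[ T=T[k_*]=T_0\oplus T_1\oplus T_2. \]
By \eqref{diag}, $D-T$ is bounded on $(0,x_0)\times N$. Let $\chi\in C_0^\infty[0,x_0)$ be equal to $1$ near $0$. Let $\chi_j$ be cut-off functions which vanish outside $(1/j,j+1)$, equal $1$ on $(2/j,j)$, and satisfy $|\chi_j'|\le C/\min(x,1)$.

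\begin{lemma}\label{unique}
$T_1$ and $T_2$ have only one closed extension.
\end{lemma}

\begin{proof}
Write $k=k_*$ and let $u\in\cD(T_{2,\max})$. Suppose first that $u/k\in L^2$. Then $\chi_j'u\to0$ by dominated convergence. So $u\in\cD(T_{2,\min})$, and Lemma \ref{est}(ii) holds for $u$. In general put $\psi_t=k/(k+t)$ for $t>0$. The first case applies to $\psi_tu$, and $|\psi_t'|\le\kappa\psi_t/k$. Hence
\[ \|\psi_tu/k\|\le C_0\|T_2u\|+C_0\kappa\|\psi_tu/k\|. \]
We absorb the last term and let $t\to0$. This shows that $u/k\in L^2$ in all cases.

The eigenspaces of $A_1^2$ are finite dimensional and invariant under $A_1$ and $S$, so they reduce $T_1$. On each of them $T_1$ is a bounded perturbation of a sum of scalar operators $\partial_x+sk'/k$ with $|s|\ge\frac12$. It suffices to treat these. Let $s\ge\frac12$, and suppose that $u$ and $w=u'+sk'u/k$ are in $L^2$. Then
\[ u(x)=k(x)^{-s}\Bigl(c_1+\int_0^xk^sw\Bigr). \]
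As $k$ is monotone, the term containing the integral is at most $\int_0^x|w|=o(\sqrt x)$. Since $k^{-2s}\ge1/x$ near $0$, we must have $c_1=0$. So $u=o(\sqrt x)$, whence $\chi_j'u\to0$ and $u$ is in the minimal domain. The case $s\le-\frac12$ follows by taking adjoints.
\end{proof}

\begin{lemma}\label{compact}
The inclusion $\cD(D_{\min})\to L^2$ is compact.
\end{lemma}

\begin{proof}
By Rellich's lemma it is enough to prove that
\[ \|v\|_{L^2((0,\delta)\times N)}\le C\sqrt\delta\,\|Tv\| \]
for $\delta<x_0$ and $v\in C_0^\infty((0,x_0)\times N)$. For the $\cH_2$-component this follows from Lemma \ref{est}(ii) and $h\le x$. Now let $v$ take values in $\cH_0\oplus\cH_1$. By Lemma \ref{est}(iii), $w=v'+h'h^{-1}Sv$ satisfies $\|w\|\le\|Tv\|$. The components in the $s$-eigenspace of $S$ satisfy $(h^sv_s)'=h^sw_s$. Integrate this from $0$ if $s\ge0$, and from $x_0$ if $s<0$. Monotonicity of $h$ gives $\|v_s(x)\|_\cH\le\|w_s\|$ for all $x$, and the claim follows.
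\end{proof}

The remaining block $T_0=\partial_x+A_0$ lives on an ordinary cylinder over $Y$. Put
\[
 \check H=\check H_-\oplus\check H_+,\qquad\check H_-=P_{<0}H^{1/2}(Y,K_0),\qquad\check H_+=P_{\ge0}H^{-1/2}(Y,K_0),
\]
with projections $\pr_\pm$. We use the following facts from \cite[Section 6]{BB}. The map $u\mapsto u(0)$ is a continuous surjection $\cD(T_{0,\max})\to\check H$ with kernel $\cD(T_{0,\min})$. For $u,v$ in the maximal domains of $T_0$ and $T_0^t$,
\begin{equation}\label{green}
 (T_0u,v)-(u,T_0^tv)=-(u(0),v(0)).
\end{equation}
Expansion in eigensections of $A_0$ shows that $\cE\varphi=\chi(x)e^{-x(1+|A_0|)}\varphi$ is a continuous right inverse of $u\mapsto u(0)$, and that $\|\cE\varphi\|$ is equivalent to $\|\varphi\|_{H^{-1/2}}$.

\begin{theorem}\label{class}
For $u\in\cD(D_{\max})$ let $\Phi u$ be the value at $x=0$ of the $\cH_0$-component of $u$. Then $\Phi$ induces an isomorphism
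\[ \cD(D_{\max})/\cD(D_{\min})\cong\check H. \]
The closed extensions $D_{\min}\subset D_B\subset D_{\max}$ thus correspond to the closed subspaces $B\subset\check H$, via $\cD(D_B)=\Phi^{-1}(B)$. The inclusion $\cD(D_B)\to L^2$ is compact if and only if $\pr_+|B$ is compact.
\end{theorem}

\begin{proof}
For $u\in\cD(D_{\max})$, elliptic regularity gives $(1-\chi)u\in\cD(D_{\min})$. Since $D-T$ is bounded on $(0,x_0)\times N$, the two operators have the same minimal and maximal domains on sections supported in the support of $\chi$. Lemma \ref{unique} and the facts on $T_0$ now give the isomorphism.

We have a topological direct sum $\cD(D_B)=\cD(D_{\min})\oplus\cE B$. By Lemma \ref{compact} it embeds compactly into $L^2$ if and only if $B\to H^{-1/2}$ is compact. As $\check H_-\to H^{-1/2}$ is compact, this means that $\pr_+|B$ is compact.
\end{proof}

We write $D_\APS$ for the extension with $B=\check H_-$.

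\begin{theorem}\label{fred}
$D_\APS$ is Fredholm. If $\pr_+|B$ is compact, then $D_B$ is Fredholm if and only if $\pr_-:B\to\check H_-$ is Fredholm, and in this case
\begin{equation}\label{rel}
 \ind D_B=\ind D_\APS+\ind(\pr_-:B\to\check H_-).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{unique} and \eqref{green}, $D_\APS^*$ is the extension of $D^t$ defined by $\Phi v\in P_{\ge0}H^{1/2}$. By Theorem \ref{class}, applied to $D$ and to $-D^t$, the domains of both $D_\APS$ and $D_\APS^*$ embed compactly into $L^2$. So both operators have closed range and finite dimensional kernel.

Define $\iota:\cD(D_B)\to\cD(D_\APS)$ by $\iota u=u-\cE\pr_+\Phi u$. With respect to the direct sums in the preceding proof, $\iota=\mathrm{id}\oplus(\pr_-|B)$. The difference $D_B-D_\APS\,\iota=D\cE\pr_+\Phi$ is compact, and the assertion follows.
\end{proof}

The condition on $\pr_+|B$ holds whenever $B\subset H^{1/2}$. In particular it holds for all elliptic boundary conditions for $\partial_x+A_0$ in the sense of \cite{BB}, and for all $B$ if $Y$ is a point.

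\begin{cor}\label{iff}
$D_{\min}=D_{\max}$ if and only if $K_0=0$. If $K_0\ne0$ and $\dim Y>0$, then neither $D_{\min}$ nor $D_{\max}$ is Fredholm.
\end{cor}

\begin{proof}
The first statement is immediate from Theorem \ref{class}. In the second case the symbol of $A_0$ has eigenvalues of both signs, so both $\check H_\pm$ are infinite dimensional. Apply Theorem \ref{fred} with $B=0$ to $D$ and to $-D^t$.
\end{proof}

The next proposition covers the error terms in the metric which are admitted in \cite{GS,Liu}.

\begin{prop}\label{perturb}
Let $D$ be a geometric operator satisfying {\rm(CR)}. Let $\tilde g$ be a metric on $M$ with $|\tilde g-g|_g=O(h)$ and $|\nabla^g\tilde g|_g=O(1)$, and change the connection of $W$ by a $g$-bounded form. Then the resulting operator $\tilde D$ has the same minimal and maximal domains as $D$. If $\pr_+|B$ is compact, then $\tilde D_B$ is Fredholm if and only if $D_B$ is, and the indices agree.
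\end{prop}

\begin{proof}
We identify the bundles of the two metrics by means of $(g^{-1}\tilde g)^{-1/2}$, as in \cite{BG}, and multiply by the square root of the quotient of the volume elements. Then
\begin{equation}\label{pert}
 |(\tilde D-D)u|\le C(h|\nabla u|+|u|)\quad\text{on }U,
\end{equation}
where $\nabla$ is the connection belonging to $g$. Lemma \ref{est}(i), together with the ellipticity of $A_V$ on the fibres and of $A_V+A_H$ on $N$, gives
\[ \|\nabla v\|\le C(\|Dv\|+\|v/h\|) \]
for compactly supported $v\in H^1((0,x_0)\times N)$. After decreasing $x_0$, \eqref{pert} gives the same estimate for $\tilde D$. Let $u$ lie in the maximal domain of either operator and take $v=\chi_j\chi hu$. The derivatives $(\chi_j\chi h)'$ are uniformly bounded, so $\|\chi h\nabla u\|$ is bounded by a multiple of the graph norm of $u$. By \eqref{pert} and interior regularity, the maximal domains agree and the graph norms are equivalent. Hence the minimal domains agree as well.

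Linear interpolation of the metrics and connections gives a norm continuous path of operators $\cD(D_B)\to L^2$. Each of them is semi-Fredholm, since its graph norm is equivalent to that of $D_B$ and the domain embeds compactly. So the index is constant in $\Z\cup\{-\infty\}$.
\end{proof}

\section{Computation of the index}

We compare $D_\APS$ with an operator on a manifold with a cylindrical end. Let $0<2\delta<x_0$. Choose a smooth function $h_\delta$ on $(-\infty,1]$ which equals $h$ on $[2\delta,1]$, satisfies $0\le h_\delta'\le h'$ on $(0,1)$, and is constant on $(-\infty,\delta]$. Its constant value $\eps=\eps(\delta)$ lies in $[h(\delta),h(2\delta)]$.

Replacing $h$ by $h_\delta$ in \eqref{metric} and \eqref{nf} gives a metric $g_\delta$ and an operator $D_\delta$ on $\hat M=M\cup((-\infty,0]\times N)$. For $x\le\delta$ we have $D_\delta=\partial_x+A(\eps)$. Let $i(\delta)$ be the index of $D_\delta$ on the compact manifold $\{x\ge\delta/2\}$, with boundary values in the negative spectral subspace of $A(\eps)$.

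\begin{lemma}\label{small}
For small $\eps$ and all $t\in[0,1]$, the operator $A^d(\eps)+t(\Theta+\eps R)$ has exactly $\dim\ker A_Y$ eigenvalues in $[-2a,2a]$, counted with multiplicity. They are $O(\eps)$, uniformly in $t$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{est}(ii) to the constant profile $\eps$ on $\R$ and to $\psi(x/r)v$, where $\psi\in C_0^\infty(\R)$, and let $r\to\infty$. This gives $\|v\|\le C_0\eps\|A^d(\eps)v\|$ on $\cH_2$. Let $u+v\in L^2(Y,K)\oplus\cH_2$ be an eigenvector with eigenvalue $|\lambda|\le2a$. The $\cH_2$-component of the eigenvalue equation gives $\|v\|\le C\eps\|u\|$. The other component then gives $\|(A_Y-\lambda)u\|\le C\eps\|u\|$, so $\lambda=O(\eps)$ by \eqref{gap}. Consequently the number of such eigenvalues is independent of $t$. For $t=0$ it is $\dim\ker A_Y$.
\end{proof}

Let $n_\pm$ be the number of positive, respectively negative, eigenvalues of $S$ on $\ker A_Y$. Let $k_\delta$ be the $\kappa$-profile on $\R$ which equals $h_\delta$ for $x\le x_0$ and $k_*$ for $x\ge2\delta$. Let $T^\delta$ be $T[k_\delta]$ with domain $H^1(\R\times N)$, and let $T_\APS$ be the extension of $T$ defined by $u(0)\in\check H_-$ on the block $T_0$.

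\begin{lemma}\label{model}
$T^\delta+a$ is invertible, and $T_\APS+a$ is Fredholm with index $n_-$.
\end{lemma}

\begin{proof}
The decomposition $\cH=\ker A_Y\oplus(\ker A_Y)^\perp$ reduces both operators. On the second summand, $T^\delta$, $T_\APS$ and their adjoints are bounded below by $3a$. On $\cH_2$ this follows from Lemma \ref{est}(ii) and the choice of $\kappa$. On $\cH_0\oplus\cH_1$ it follows from Lemma \ref{est}(iii) and \eqref{gap}. Here we use Lemma \ref{unique}, and we note that on $\cH_0$ the additional boundary term is $-(A_0u(0),u(0))\ge0$ for $T_\APS$ and $(A_0u(0),u(0))\ge0$ for its adjoint. So these parts are invertible, and remain so after adding $a$.

On $\ker A_Y$ we are left with the scalar operators $\partial_x+sk'/k+a$. For $k=k_\delta$ the bounded invertible function $k^s$ conjugates them to $\partial_x+a$, which is invertible on $\R$. Now let $k=k_*$. For $s=0$ the domain carries the condition $u(0)=0$. Put $x_1=0$ if $s\ge0$ and $x_1=2x_0$ if $s<0$. By the monotonicity of $k$ and Young's inequality,
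\[ w\mapsto\int_{x_1}^x\Bigl(\frac{k(t)}{k(x)}\Bigr)^se^{-a(x-t)}w(t)\,dt \]
is a bounded right inverse. The homogeneous solution $k^{-s}e^{-ax}$ belongs to the domain if and only if $s<0$.
\end{proof}

\begin{prop}\label{reduce}
For small $\delta$,
\[ \ind D_\APS=i(\delta)-\#\{\lambda\in\spec A(\eps):-a<\lambda<0\}+n_-, \]
where eigenvalues are counted with multiplicity.
\end{prop}

\begin{proof}
Let $\mathbf 1$ be the characteristic function of $\{x<x_0\}$ and put
\[ \check D=D_\APS+\mathbf 1\,(a-\Theta-hR),\qquad\hat D_t=D_\delta+\mathbf 1\,\bigl(a-t(\Theta+h_\delta R)\bigr), \]
the latter with domain $H^1(\hat M)$. Since $\cD(D_\APS)$ embeds compactly, $\ind\check D=\ind D_\APS$.

On the cylinder $x\le\delta$ we have $\hat D_t=\partial_x+B_t$. Here $B_t$ is self-adjoint with domain $H^1(N)$, and it is invertible by Lemma \ref{small}. So $\partial_x+B_t:H^1(\R\times N)\to L^2$ is invertible. Patching its inverse with an interior parametrix shows that $\hat D_t$ is Fredholm, and hence $\ind\hat D_1=\ind\hat D_0$.

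For $t=0$ we expand solutions on the cylinder in eigensections of $B_0=A(\eps)+a$. This identifies the kernel and cokernel of $\hat D_0$ with those of $D_\delta+a\mathbf 1$ on $\{x\ge\delta/2\}$, with boundary values in the spectral subspace $A(\eps)<-a$. On this compact manifold the term $a\mathbf 1$ does not affect the index. Therefore
\[ \ind\hat D_1=i(\delta)-\#\{\lambda\in\spec A(\eps):-a<\lambda<0\}. \]

It remains to compare $\check D$ with $\hat D_1$. For $x<x_0$ they coincide with $T_\APS+a$ and $T^\delta+a$, respectively. For $x>2\delta$ we have $\check D=\hat D_1$ and $T=T^\delta$. Choose a smooth function $\vartheta(x)$ which is $0$ near $(-\infty,2\delta]$ and $\pi/2$ near $[x_0,\infty)$, and extend it by $\pi/2$ to the rest of $M$. Then
\[ (u,v)\mapsto(u\cos\vartheta+v\sin\vartheta,\ -u\sin\vartheta+v\cos\vartheta) \]
is a unitary map $L^2(M)\oplus L^2(\R\times N)\to L^2((0,\infty)\times N)\oplus L^2(\hat M)$. It maps the domain of $\check D\oplus(T^\delta+a)$ onto that of $(T_\APS+a)\oplus\hat D_1$. It intertwines these two operators up to multiplication by a matrix function supported in $\operatorname{supp}\vartheta'$, which is compact on the domain by Rellich's lemma. Lemma \ref{model} now yields $\ind\check D=n_-+\ind\hat D_1$.
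\end{proof}

From now on $D$ is a geometric operator. Let $\omega(g)$ be its index form, that is, the top degree part of $\hat A\wedge\ch(W)$, of the Euler form $e$ (zero for odd $m$), or of $L$. The theorem of \cite{APS} states that
\begin{equation}\label{aps}
 i(\delta)=\int_{\hat M}\omega(g_\delta)-\xi(A(\eps)).
\end{equation}

\begin{lemma}\label{integral}
The limit $\int_M\omega:=\lim_{\delta\to0}\int_{x\ge\delta}\omega(g)$ exists and equals $\lim_{\delta\to0}\int_{\hat M}\omega(g_\delta)$.
\end{lemma}

\begin{proof}
Consider $dx^2+g_N^{k(x)}$ for a positive function $k$, and identify its tangent bundle isometrically with $\R\oplus\phi^*TY\oplus TZ$ by rescaling vertical vectors. By Koszul's formula the Levi-Civita connection is
\[ \nabla^0+k\gamma_1+k^2\gamma_2+k'\gamma_3, \]
where the connection $\nabla^0$ and the forms $\gamma_i$ are pulled back from $N$ and do not depend on $k$. The $m$-form $\omega(\nabla^0)$ vanishes. By the transgression formula, the integral of $\omega$ over $[x_1,x_2]\times N$ is therefore $\mathcal P(k,k')\big|_{x_1}^{x_2}$, with a polynomial $\mathcal P$ independent of $k$. Take $k=h$ and $k=h_\delta$, and use that $(h,h')\to(0,0)$.
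\end{proof}

Let $\Sigma(\eps)$ be the sum of the signs of the nonzero eigenvalues of $A(\eps)$ in $(-a,a)$. By Lemma \ref{small}, these are the ``very small eigenvalues'' of the adiabatic limit. For the Spin--Dirac and Signature operators we assume from now on that $Y$ is oriented, and we put
\[ \rho=\int_Y\hat A(Y)\wedge\tilde\eta. \]
Here $\tilde\eta$ is the Bismut--Cheeger eta form of the family $A_V$, formed after splitting off a local spinor bundle of $Y$. It is normalized so that $\rho=\frac12\eta(A_V)$ if $Y$ is a point. We use the adiabatic limit theorem of Bismut and Cheeger \cite{BC} and Dai \cite{Dai}, in the version of Goette \cite[Theorem 0.1]{Go}, applied to $\eps A(\eps)$. Under (CR) it gives
\begin{equation}\label{dai}
 \lim_{\eps\to0}\bigl(\eta(A(\eps))-\Sigma(\eps)\bigr)=2\rho+\eta(A_Y).
\end{equation}
For the Gau{\ss}--Bonnet operator $A(\eps)$ and $A_Y$ anticommute with $(-1)^{p+q}$, so \eqref{dai} holds trivially with $\rho=0$.

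\begin{theorem}\label{main}
Let $D$ be a geometric operator satisfying {\rm(CR)}. Then
\[ \ind D_\APS=\int_M\omega-\rho-\xi(A_0)-\tfrac12(n_+-n_-). \]
\end{theorem}

\begin{proof}
By Lemma \ref{small},
\[ \xi(A(\eps))+\#\{\lambda\in\spec A(\eps):-a<\lambda<0\}=\tfrac12\bigl(\eta(A(\eps))-\Sigma(\eps)\bigr)+\tfrac12\dim\ker A_Y. \]
Insert this and \eqref{aps} into Proposition \ref{reduce} and let $\delta\to0$. Lemma \ref{integral} and \eqref{dai} give
\[ \ind D_\APS=\int_M\omega-\rho-\tfrac12\eta(A_Y)-\tfrac12\dim\ker A_Y+n_-. \]
Now $\dim\ker A_Y=\dim\ker A_0+n_++n_-$. Also $\eta(A_1)=0$, because $A_1$ anticommutes with the invertible endomorphism $S|K_1$.
\end{proof}

For the perturbed metrics of Proposition \ref{perturb}, the index is given by the same formula, with the right-hand side computed from the model metric $g$.

\section{Application to the Spin--Dirac operator}

Here $S=0$, so $K_0=K$, $A_0=A_Y$ and $n_\pm=0$. Theorems \ref{class}, \ref{fred} and \ref{main} give the following.

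\begin{theorem}\label{dirac}
Let $M$ be an even dimensional spin manifold with a horn edge, and assume that the twisted harmonic spinors of the fibres form a bundle $K\to Y$. Then the closed extensions of $D^+$ correspond to the closed subspaces $B\subset\check H$, and there is only one if and only if $K=0$. If $\pr_+|B$ is compact and $\pr_-:B\to\check H_-$ is Fredholm, then $D_B^+$ is Fredholm and
\[ \ind D_B^+=\int_M\hat A\wedge\ch(W)-\int_Y\hat A(Y)\wedge\tilde\eta-\xi(A_Y)+\ind(\pr_-:B\to\check H_-). \]
\end{theorem}

If $Y$ is a point, then $A_Y=0$ and $\check H_-=0$, so the last two terms are $\dim B-\frac12\dim\ker A_V$, as in \cite{LP}. The condition $h'\to0$ cannot be weakened to the boundedness of $h'$, since on cones small nonzero eigenvalues of $A_V$ produce further extensions \cite{Cho}. We now show that the assumption on $K$ cannot be dropped either.

\begin{theorem}\label{counter}
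Let $h$ satisfy \eqref{horn}. There are a closed spin surface $Z$ of genus three and a smooth family of metrics $(g_y)_{y\in S^1}$ on $Z$ with the following properties.
\begin{enumerate}
\item[\rm(i)] The Dirac operator of $(Z,g_y)$ is invertible for all $y$ but one.
\item[\rm(ii)] Let $\overline M$ be the product of a disc with $Z$, and let $g$ be a metric on $M$ which equals $dx^2+dy^2+h(x)^2g_y$ on $U$. Then no closed extension of the untwisted Spin--Dirac operator $D^+$ is Fredholm.
\end{enumerate}
The family can be chosen arbitrarily $C^\infty$-close to a constant one.
\end{theorem}

The idea is that a very small nonzero eigenvalue of $A_V$ acts like a local boundary condition at $x=0$. If this condition winds around on a short interval of $Y$, it traps an almost harmonic spinor. We first prove this for the model operator
\[
 P_\mu=\partial_x-i\sigma_3\partial_y+\frac1{h(x)}\begin{pmatrix}0&\overline{\mu(y)}\\ \mu(y)&0\end{pmatrix},\qquad\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
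\]
on $(0,1)\times S^1$, where $S^1=\R/2\pi\Z$.

\begin{lemma}\label{weyl}
There is an arbitrarily $C^\infty$-small function $\mu\in C^\infty(S^1,\C)$ which vanishes only at $0$, and to infinite order there, with the following property. There are disjoint intervals $I_n$ shrinking to $0$ and functions $v_n\in C_0^\infty((0,1)\times I_n,\C^2)$ with $\|v_n\|=1$ and $\|P_\mu v_n\|\to0$.
\end{lemma}

\begin{proof}
We first work on one interval $(-r,r)$, where $r\le\frac12$. With $\zeta=x+iy$ put
\[
 F(\zeta)=(1+\zeta/r^3)^{-2},\qquad\gamma_r(y)=-\frac{F(iy)}{\overline{F(iy)}},\qquad\Gamma=\begin{pmatrix}0&\overline{\gamma_r}\\ \gamma_r&0\end{pmatrix}.
\]
Let $\psi\in C_0^\infty[0,1)$ be equal to $1$ on $[0,\frac12]$, and put $u=\psi(|\zeta|/r)\,(\overline F,F)$ for $x\ge0$. Then $(1+\Gamma)u=0$ at $x=0$. The operator $P_0=\partial_x-i\sigma_3\partial_y$ annihilates $(\overline F,F)$. We have $|F|\ge\frac14$ for $|\zeta|\le r^3$ and $|F|\le4r^4$ for $|\zeta|\ge r/2$. Hence $\|u\|\ge c_2r^3$ and $\|P_0u\|\le Cr^4$, and so
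\[ \|P_0u\|<C_2r\|u\|, \]
with $C_2$ independent of $r$. The functions $u_t(x,y)=u(\max(x-t,0),y)$ converge to $u$ in $H^1$ as $t\to0$. Fix $t\in(0,\frac12)$ so small that $u_t$ satisfies the same strict inequality. Note that $(1+\Gamma)u_t=0$ for $x\le t$.

For $\lambda>0$ put $E_\lambda(x)=\exp(-\lambda\int_x^1ds/h(s))$. Then
\[ P_{\lambda\gamma_r}(E_\lambda u_t)=E_\lambda\bigl(P_0u_t+\lambda h^{-1}(1+\Gamma)u_t\bigr). \]
As $\lambda\to0$, the right-hand side converges to $P_0u_t$ in $L^2$, and $E_\lambda u_t\to u_t$. So there is $\lambda(r)>0$ such that $v=E_\lambda u_t$ satisfies
\begin{equation}\label{quasi}
 \|P_{\lambda\gamma_r}v\|<C_2r\|v\|\qquad\text{for all }0<\lambda\le\lambda(r).
\end{equation}
Since $h=o(x)$, the function $E_\lambda$ vanishes at $0$ faster than any power of $x$. Cutting off near $x=0$ and smoothing, we can therefore achieve \eqref{quasi} with $v\in C_0^\infty((0,1)\times(-r,r))$.

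Now choose disjoint closed intervals $I_n\subset(0,2\pi)$, $n\in\Z$, of radii $r_n\le\frac12$, which tend to $0$ as $n\to-\infty$ and to $2\pi$ as $n\to+\infty$. Let $\gamma$ be a smooth function of modulus one on $(0,2\pi)$ which on each $I_n$ is the translate of $\gamma_{r_n}$. Let $\psi_n\in C_0^\infty(0,2\pi)$ be a locally finite partition of unity with $\psi_n=1$ on $I_n$. Put
\[ \mu=\sum_n\lambda_n\psi_n\gamma, \]
where the $\lambda_n\in(0,\lambda(r_n)]$ are so small that the series converges in $C^\infty(S^1)$ and its sum is as small as desired. Then $\mu$ is flat at $0$ and nonzero elsewhere. On $I_n$ it equals $\lambda_n\gamma$. Since $r_n\to0$ as $|n|\to\infty$, \eqref{quasi} provides the $v_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $Z$ be a hyperelliptic Riemann surface of genus three. Its hyperelliptic line bundle is a square root of the canonical bundle and has two independent holomorphic sections. It thus defines a spin structure with a two-dimensional space of positive harmonic spinors; cf.\ \cite{Hi}. Choose a conformal metric which is Euclidean on a coordinate disc with coordinate $z$, and let $\beta$ be a smooth function with compact support in this disc. For small $w\in\C$ define a metric $g(w)$ by declaring the real and imaginary parts $e_1,e_2$ of $2(\partial_{\bar z}+w\beta\partial_z)$ to be orthonormal. Outside the disc the metric is unchanged. We identify the spinor bundles by means of these frames and let the Dirac operators $V_w$ act on half densities.

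We recall the local form of the Dirac operator on half densities. In an orthonormal frame $(e_j)$ it is $\sum_jc(e_j)\mathcal L_{e_j}$, where $\mathcal L$ is the Lie derivative, plus Clifford multiplication by a three-form whose coefficients are a fixed multiple of the alternation of $\langle[e_i,e_j],e_l\rangle$. On a surface the three-form vanishes. Thus
\begin{equation}\label{Vw}
 V_w^+=V_0^+-2iw\bigl(\beta\partial_z+\tfrac12(\partial_z\beta)\bigr).
\end{equation}
The negative spinor bundle is the dual, and also the conjugate, of the positive one. For positive spinors $s,\tilde s$, integration by parts gives
\[ \int_Z\tilde s\,V_w^+s=-\int_Zs\,V_w^+\tilde s,\qquad\text{hence}\qquad V_w^-\bar s=-\overline{V_w^+s}. \]
For small $w$, the spectral subspace of $V_w^-V_w^+$ belonging to the eigenvalues near $0$ has an orthonormal basis $s_1(w),s_2(w)$ depending smoothly on $w$. The conjugates $\bar s_1,\bar s_2$ span the corresponding subspace of $V_w^+V_w^-$. With $q(w)=\int_Zs_2V_w^+s_1$, skew-symmetry gives
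\[ V_w^+s_1=q\bar s_2,\qquad V_w^+s_2=-q\bar s_1,\qquad V_w^-\bar s_2=\bar qs_1. \]
So $V_w$ is invertible if and only if $q(w)\ne0$. The isometry $\iota_w(a_1,a_2)=a_1s_1+a_2\bar s_2$ intertwines $\sigma_3$ with the chirality, which we also denote by $\sigma_3$, and
\begin{equation}\label{inter}
 V_w\,\iota_w=\iota_w\begin{pmatrix}0&\overline{q(w)}\\ q(w)&0\end{pmatrix}.
\end{equation}
Since $V_0^+s_j(0)=0$, formula \eqref{Vw} and skew-symmetry give
\[ q(w)=-iw\int\beta\,(s_2\partial_zs_1-s_1\partial_zs_2)+O(|w|^2), \]
where the $s_j$ are taken at $w=0$. On the disc they are linearly independent holomorphic functions, so their Wronskian does not vanish identically. We choose $\beta$ so that the integral is nonzero. Then $q$ is a diffeomorphism near $0$.

Take $\mu$ from Lemma \ref{weyl} and put $w(y)=q^{-1}(\mu(y))$ and $g_y=g(w(y))$. This gives (i) and the last assertion of the theorem. Apply the local formula for the Dirac operator to the frame $\eps^{-1}e_1,\eps^{-1}e_2,\partial_y$ of $N$. For a suitable orientation of $S^1$ we get
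\[ A(\eps)=\eps^{-1}V_{w(y)}-i\sigma_3\partial_y+\Lambda(y). \]
The endomorphism $\Lambda$ comes from the brackets $[\partial_y,e_j]$. It is independent of $\eps$ and is $O(|\partial_y\mu|)$. Put $u_n=\iota_{w(y)}v_n$. These are smooth compactly supported spinors, and they are orthonormal. By \eqref{nf} and \eqref{inter},
\[ \|D^+u_n\|\le\|P_\mu v_n\|+C\sup_{I_n}|\partial_y\mu|\longrightarrow0. \]
An operator with closed range and finite dimensional kernel admits no such sequence. This proves (ii).
\end{proof}

We do not know how to characterize those families with jumping kernel for which a Fredholm extension exists.

\section{The Gau{\ss}--Bonnet and Signature operators}

For these operators (CR) holds automatically, and $K=\bigoplus_q\Lambda^*T^*Y\otimes\mathbf H^q$. The operator $\Pi d_H\Pi$ is the exterior derivative with values in the flat bundles $\mathbf H^q$; see \cite[Section III]{BL}. So $A_Y$ is the corresponding Hodge--de Rham operator of $Y$ in the Gau{\ss}--Bonnet case, and $-J$ times this operator in the Signature case. In both cases
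\[ K_0=\Lambda^*T^*Y\otimes\mathbf H^{f/2},\qquad\ker A_Y\cong\bigoplus_{p,q}H^p(Y;\mathbf H^q). \]
We put $\mathfrak b=\dim H^*(Y;\mathbf H^{f/2})=\dim\ker A_0$. Theorem \ref{class} and Corollary \ref{iff} yield the following.

\begin{theorem}
On any manifold with a horn edge, the closed extensions of $D_{\rm GB}$ and of $D_{\rm S}$ correspond to the closed subspaces of $\check H$. The extension is unique if and only if $f$ is odd or $H^{f/2}(Z)=0$. If this fails and $\dim Y>0$, then the quotient of the maximal by the minimal domain is infinite dimensional, and neither extremal extension is Fredholm.
\end{theorem}

By \eqref{rel} it is enough to state the index formulas for $D_\APS$. Under the Witt condition this is the only closed extension, and then $\mathfrak b=\eta(A_0)=0$.

\begin{theorem}[Gau{\ss}--Bonnet formula for horn edges]
In every dimension $m$,
\[ \ind D_{\mathrm{GB},\APS}=\int_Me+\frac{\chi(Y)}2\sum_{q=0}^f(-1)^q\sgn\Bigl(\frac f2-q\Bigr)b_q(Z)-\frac{\mathfrak b}2. \]
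The integral equals $\chi(\overline M)$ for even $m$ and $0$ for odd $m$.
\end{theorem}

\begin{proof}
We have $\rho=\eta(A_0)=0$. On $H^p(Y;\mathbf H^q)$ the operator $S$ is $(-1)^{p+q}(q-f/2)$. The Euler characteristic of $Y$ with coefficients in the flat bundle $\mathbf H^q$ is $\chi(Y)b_q(Z)$. Hence
\[ n_+-n_-=\chi(Y)\sum_q(-1)^q\sgn(q-f/2)\,b_q(Z), \]
and Theorem \ref{main} gives the formula. For even $m$, the Chern--Gau{\ss}--Bonnet theorem gives $\int_{\hat M}e(g_\delta)=\chi(\overline M)$, because $g_\delta$ is a product on the end. Now use Lemma \ref{integral}.
\end{proof}

For the Signature operator the dimension of $\ker A(\eps)$ does not depend on $\eps$. So $\tau:=\frac12\Sigma(\eps)$ is constant for small $\eps$. By \cite[Theorem 0.3]{Dai} it is a topological invariant of the fibration, determined by its Leray spectral sequence.

\begin{theorem}[Signature formula for horn edges]
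Let $M$ and $Y$ be oriented and $m\equiv0\bmod4$. Then
\[ \ind D_{\mathrm S,\APS}=\int_ML-\rho-\frac{\eta(A_0)+\mathfrak b}2=\operatorname{sign}(\overline M)+\tau-\frac{\mathfrak b}2. \]
\end{theorem}

\begin{proof}
The involution $J$ preserves $\ker A_Y$ and anticommutes with $S$, so $n_+=n_-$. The first equality is therefore Theorem \ref{main}. The signature theorem of \cite{APS} reads
\[ \operatorname{sign}(\overline M)=\int_{\hat M}L(g_\delta)-\tfrac12\eta(A(\eps)), \]
the factor $\frac12$ being due to the fact that $A(\eps)$ acts on forms of all degrees. Let $\delta\to0$ and use Lemma \ref{integral} and \eqref{dai}. This gives $\operatorname{sign}(\overline M)=\int_ML-\rho-\frac12\eta(A_0)-\tau$.
\end{proof}

In the Witt case with $h=x^\alpha$, $\alpha\ge3$, the first equality is Liu's formula \cite{Liu}. The combination $\operatorname{sign}(\overline M)+\tau$ is known from the work of Cheeger and Dai \cite{CD} on the $L^2$-signature of conical edges.

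\end{document}
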